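\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Localization of the Transfer Map]{Localization of the Transfer Map by Two Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Buchstaber and Feldman that localizes the Becker--Gottlieb transfer at the zeros of a Morse--Bott vector field. The proof consists of two explicit homotopies in the ambient Euclidean space and needs only the existence of tubular neighborhoods. The same formulae serve for group actions and for fiber bundles. The addition theorem for Pontrjagin classes in cobordism follows.

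References: 13 items.
\end{abstract}

\maketitle

\section{Introduction}

The Becker--Gottlieb transfer \cite{BG1} extends the Euler characteristic from manifolds to fiber bundles, and like the Euler characteristic it can be computed from the zeros of a vector field. Buchstaber and Feldman \cite[Theorems 3.1 and 4.1]{BF} proved this for Morse--Bott fields: the transfer is the sum of the transfers of the zero submanifolds, each twisted by an index in stable cohomotopy. From it they derived addition theorems for the universal Pontrjagin classes.

In this paper the localization theorem is proved by two formulae. Let $s$ be the field on a manifold $F$ in Euclidean space, and let $r$ be the nearest point projection onto $F$. The transfer is described by the map $v-r(v)$. We first deform this map to
\[
f(v)=v-r(v)+s(r(v)),
\]
which vanishes only on the zero set $Z$ of $s$. We then magnify $f$ in the directions normal to $Z$. The limit is exactly the transfer of $Z$ twisted by the index.

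Earlier localization results are due to Brumfiel and Madsen \cite{BM} and to Feshbach \cite{Fe}; see also \cite{BG2}, \cite{CJ}, \cite{Dou}, \cite{Ja}. The proof in \cite{BF} makes the field tangent to the fibers of a tube around $Z$ in $F$. It then deforms the zero section by exponential maps and two radial functions, transports the normal bundle of $F$ along the tube, and lets the field tend to infinity. The shortest other route known to me is the calculus of Pontrjagin--Thom maps of \cite[Part II, \S\,12]{CJ}, by which an equivariant transfer is factored in \cite{KPT}. It requires one to prove first that these maps are compatible with composition and with transverse pull-back. The argument below needs none of these steps. It uses no tube inside $F$, no transport of bundles, and no compatibility between collapse maps.

The ingredients are classical. The map $f$ and the rescaling $f(tx)/t$ both occur in Milnor's proof of the Poincar\'e--Hopf theorem \cite[\S\,6]{Mi}. Rescaling only the normal directions is the deformation to the normal cone. Describing a transfer by a map with compact zero set goes back to Dold \cite{Do} and, for vector fields, to \cite{BG2}. What is observed here is that, combined, they give the whole theorem.

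The paper is arranged as follows. In \S\,2 we fix a description of the transfer. In \S\,3 we prove the theorem for a manifold. There we also treat the weaker nondegeneracy condition stated in \cite{BF}: the theorem is proved whenever the index of \cite{BF} is defined, and an example shows that this proviso is necessary. In \S\,4 we pass to group actions and fiber bundles, and in \S\,5 we deduce the addition theorem.

\section{The Transfer of a Smooth Fibering}

Let $V$ be a Euclidean space of dimension $n$, let $S^V=V\cup\{\infty\}$, and let $X^+$ be the space $X$ with a disjoint base point. Let $B$ be a compact manifold. In \S\,3 it will be a point.

Consider an open set $D\subset B\times V$ and continuous maps $f\colon D\to V$ and $\ell\colon D\to X$ such that $f^{-1}(0)$ is compact. A \emph{cutoff} is a continuous function $\rho\colon D\to[0,\infty)$ with compact support which is positive on $f^{-1}(0)$.

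\begin{definition}
We write $\langle f,\ell\rangle$ for the homotopy class of the map $S^V\wedge B^+\to S^V\wedge X^+$ given on $D$ by
\begin{equation}\label{collapse}
v\longmapsto \frac{f(v)}{\rho(v)}\wedge \ell(v)
\end{equation}
and equal to the base point elsewhere. Here $y/0=\infty$ for $y\ne0$.
\end{definition}

This map is continuous, because $f$ and $\rho$ have no common zero and the map is constant outside the support of $\rho$.

\begin{lemma}\label{lem}
The class $\langle f,\ell\rangle$ does not depend on $\rho$. It is unchanged if $D$ is replaced by a smaller open neighborhood of $f^{-1}(0)$. It is also unchanged by a homotopy $(f_t,\ell_t)$ during which the zeros stay in a compact subset of $D$.
\end{lemma}

\begin{proof}
The cutoffs form a convex set. A cutoff can be chosen with support in the smaller neighborhood. A cutoff positive on the given compact set serves for all $t$.
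\end{proof}

Let $M\subset V$ be a closed submanifold. By the tubular neighborhood theorem, for small $\varepsilon$ every point at distance less than $\varepsilon$ from $M$ is uniquely of the form
\[
x+w,\qquad x\in M,\quad w\perp T_xM,\quad |w|<\varepsilon,
\]
and $x$ depends smoothly on the point. We call this neighborhood a \emph{tube} around $M$. If $p\colon E\to B$ is a smooth bundle with closed fibers, embedded over $B$ in $B\times V$, then one $\varepsilon$ serves for all fibers, and their tubes form an open set in $B\times V$.

\begin{definition}
The \emph{transfer} of $M$ is the class
\[
\tau_M=\langle w,x\rangle\colon S^V\to S^V\wedge M^+,
\]
where $w$ and $x$ are regarded as functions on the tube. The same formula, read in each fiber, defines $\tau(p)\colon S^V\wedge B^+\to S^V\wedge E^+$.
\end{definition}

This is the usual definition \cite{BG1}, \cite[Definition 2.2]{BF}. Indeed, for $\rho=\max(\varepsilon/2-|w|,0)$ the map \eqref{collapse} is the Pontrjagin--Thom collapse followed by the inclusion of the normal bundle into the trivial bundle.

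\section{Localization}

Let $F\subset V$ be a closed submanifold and $s\colon F\to V$ a smooth tangent field. Suppose that the zero set $Z$ of $s$ is a submanifold, with components $F_1,\dots,F_m$ of any dimensions. At $z\in Z$ there is an orthogonal decomposition
\[
V=T_zZ\oplus\nu_z\oplus (T_zF)^\perp,
\]
where $\nu$ is the normal bundle of $Z$ in $F$. Since $s$ vanishes on $Z$, the derivative $ds_z$ maps $T_zF$ to itself and kills $T_zZ$. Let $A_z\colon\nu_z\to\nu_z$ be $ds_z$ followed by the projection onto $\nu_z$.

\begin{definition}
The field $s$ is a \emph{Morse--Bott field} if every $A_z$ is invertible. In this case put $J_z=1\oplus A_z\oplus1$ and
\[
j\colon S^V\wedge Z^+\to S^V\wedge Z^+,\qquad j(y\wedge z)=J_zy\wedge z.
\]
The \emph{index} $\Ind_s(F_l)\in\pi^0_S(F_l^+)$ is the stable class of the map $y\wedge z\mapsto J_zy$ on $S^V\wedge F_l^+$.
\end{definition}

The index depends only on the pair $(\nu,A)$. To compare two trivialized bundles containing $\nu$, take their sum and deform $A\oplus1$ into $1\oplus A$ by rotating $\nu\oplus\nu$.

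Let $i\colon S^V\wedge Z^+\to S^V\wedge F^+$ be the inclusion.

\begin{theorem}[the localization property]\label{main}
For a Morse--Bott field, $\tau_F=i\circ j\circ\tau_Z$ as homotopy classes.
\end{theorem}

\begin{proof}
Let $U$ be a tube around $F$, with projection $r\colon U\to F$. Put
\begin{equation}\label{first}
f_t(v)=\bigl(v-r(v)\bigr)+t\,s(r(v)),\qquad 0\le t\le1.
\end{equation}
The first summand is normal to $F$ at $r(v)$ and the second is tangent. So the zeros of every $f_t$ lie in $F$, and the zero set of $f=f_1$ is $Z$. By Lemma~\ref{lem},
\[
\tau_F=\langle f_0,r\rangle=\langle f,r\rangle .
\]

Now restrict $f$ and $r$ to a tube $\{z+w\}\subset U$ around $Z$. Let $P_z$ be the orthogonal projection of $V$ onto $T_zZ$. For $0<t\le 1$ put
\begin{equation}\label{second}
g_t(z+w)=\Bigl(P_z+\frac{1-P_z}{t}\Bigr)f(z+tw),\qquad \ell_t(z+w)=r(z+tw).
\end{equation}
Then $(g_1,\ell_1)=(f,r)$, and $g_t$ vanishes only for $w=0$. Since $f(z)=0$, we have
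\[
t^{-1}f(z+tw)=\int_0^1df_{z+\lambda tw}(w)\,d\lambda .
\]
Hence \eqref{second} extends continuously to $t=0$, with $g_0=(1-P_z)\,df_z(w)$ and $\ell_0=z$.

Write $w=u+w'$ with $u\in\nu_z$ and $w'\perp T_zF$. The derivative $dr_z$ is the orthogonal projection onto $T_zF$, so $df_z(w)=ds_z(u)+w'$. Thus
\[
g_0(z+w)=A_zu+w'=J_zw,
\]
which also vanishes only for $w=0$. By Lemma~\ref{lem},
\[
\langle f,r\rangle=\langle J_zw,z\rangle .
\]
The last class is $i\circ j\circ\tau_Z$, because $(J_zw)/\rho=J_z(w/\rho)$.
\end{proof}

The map $\tau_Z$ takes values in the wedge of the spaces $S^V\wedge F_l^+$, and its components are the maps $\tau_{F_l}$. So the theorem expresses $\tau_F$ as a sum over the $F_l$. This is written out in Theorem~\ref{bundle}.

For a closed manifold $M$, the composite of $\tau_M$ with the projection onto $S^V$ has degree $\chi(M)$ \cite[\S\,2]{BG1}. Let $\epsilon_l$ be the degree of $J_z$ for $z\in F_l$. Passing to $n$-dimensional homology in Theorem~\ref{main} gives the following.

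\begin{corollary}\label{PH}
$\chi(F)=\sum_l\epsilon_l\,\chi(F_l)$.
\end{corollary}

We now compare our hypothesis with that of \cite[Definition 3.1]{BF}, which asks only that
\begin{equation}\label{kernel}
\Ker ds_z=T_zZ\qquad\text{for all }z\in Z.
\end{equation}
The index is built there from the vertical part of $s$, as follows. Identify a neighborhood of $Z$ in $F$ with a neighborhood of the zero section of $\nu$ by the exponential map. Identify the tangent space at $u\in\nu_z$ with $T_zZ\oplus\nu_z$ by a connection. The field then takes the form
\[
\sigma(u)=h(u)+\psi(u),\qquad h(u)\in T_zZ,\quad \psi(u)\in\nu_z.
\]
The construction requires that $\psi(u)\neq0$ for $0<|u|\le\delta$, with $\delta$ small. The map of sphere bundles defined by $\psi$ is then represented by the positively homogeneous map $\Psi\colon\nu\to\nu$ that equals $\psi$ for $|u|=\delta$. One uses $\Psi$ in place of $A$ to define $J_z$, $j$ and the index.

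If $A$ is invertible, the requirement holds and $t^{-1}\psi(tu)$ deforms $\Psi$ into $A$, so the two indices agree. The next theorem covers the remaining cases.

\begin{theorem}\label{weak}
Under condition \eqref{kernel} alone,
\begin{equation}\label{linear}
\tau_F=\langle ds_z(u)+w',z\rangle .
\end{equation}
If in addition $\psi(u)\ne0$ for $0<|u|\le\delta$, then $\tau_F=i\circ j\circ\tau_Z$ with $J_z=1\oplus\Psi_z\oplus1$.
\end{theorem}

\begin{proof}
In \eqref{second} take $g_t=t^{-1}f(z+tw)$ instead. Then $g_0=ds_z(u)+w'$, which by \eqref{kernel} vanishes only for $w=0$. This proves \eqref{linear}.

On the sphere bundle $|u|=\delta$, the homotopy $t^{-1}\sigma(tu)$ joins $ds_z(u)$ to $\sigma(u)$, and $t\,h(u)+\psi(u)$ joins $\sigma(u)$ to $\psi(u)$. All these maps take values in $T_zF\setminus0$. Extend them homogeneously to $\nu$ and add $w'$. Lemma~\ref{lem} then turns \eqref{linear} into $\langle J_zw,z\rangle$. Since $J_z$ is positively homogeneous, this is again $i\circ j\circ\tau_Z$.
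\end{proof}

It is asserted in \cite[\S\,3]{BF} that the requirement on $\psi$ follows from \eqref{kernel}. It does not, and without it no choice of index makes the theorem true.

\begin{example}
On $F=\mathbb CP^1\times S^2$ consider the field
\[
s=\bigl(x^2-c(y)\bigr)\frac{\partial}{\partial x},\qquad c(y)=y_1+\sqrt{-1}\,y_2y_3,
\]
where $x$ is the affine coordinate and $y\in S^2\subset\mathbb R^3$. The field extends smoothly and without zeros over $x=\infty$. The function $c$ has four zeros, all regular. Hence $x^2-c(y)$ is a submersion along $Z$, and \eqref{kernel} holds.

The surface $Z$ is a double cover of $S^2$ branched at four points, that is, a torus. So $\tau_Z$ is zero on $n$-dimensional homology. But $\tau_F$ is not, since $\chi(F)=4$. Thus $\tau_F$ does not factor through $\tau_Z$.
\end{example}

\section{Equivariant Vector Fields and Fiber Bundles}

Let $p\colon E\to B$ be a smooth bundle with closed fibers over a compact manifold, embedded over $B$ in $B\times V$. Let $s$ be a smooth field tangent to the fibers and Morse--Bott on each of them. Suppose that its zero set $Z$ is a disjoint union of smooth subbundles $p_l\colon E_l\to B$, $l=1,\dots,m$.

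The main example, and the setting of \cite[\S\,4]{BF}, is $E=\mathcal E\times_GF$. Here $G$ is a compact Lie group, $\mathcal E$ is a principal $G$-bundle, and $s$ comes from an invariant Morse--Bott field on $F$.

The maps $J_z$ of the individual fibers define $j$, its restrictions $j_l$ to $S^V\wedge E_l^+$, and the indices $\Ind_s(E_l)\in\pi_S^0(E_l^+)$. Let $i_l$ be the inclusion of $E_l$ in $E$. Let $\hat g$ be the pinch map from $S^V\wedge B^+$ to the wedge of $m$ copies of this space.

\begin{theorem}\label{bundle}
We have $\tau(p)=i\circ j\circ\tau(p|_Z)$. If $n\ge\dim B+2$, then
\begin{equation}\label{wedge}
\tau(p)=i\circ\bigl(j_1\circ\tau(p_1)\vee\dots\vee j_m\circ\tau(p_m)\bigr)\circ\hat g .
\end{equation}
For every $n$, the stable class of $\tau(p)$ is $\sum_l i_l\circ j_l\circ\tau(p_l)$.
\end{theorem}

\begin{proof}
Read \eqref{first} and \eqref{second} in each fiber. They are continuous in the point of $B$, and their zeros lie in the compact sets $E$ and $Z$ respectively. So the proof of Theorem~\ref{main} gives the first assertion.

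The maps $\tau(p|_Z)$ and $\bigl(\bigvee_l\tau(p_l)\bigr)\circ\hat g$ have the same projections onto the wedge summands $S^V\wedge E_l^+$. The wedge contains the $(2n-1)$-skeleton of the product of these summands, and the source has dimension $n+\dim B\le 2n-2$. By cellular approximation the two maps are homotopic, which gives \eqref{wedge}. Enlarging $V$ suspends all the maps, and the stable assertion follows.
\end{proof}

The inequality on $n$ is automatic when, as in \cite{BF}, the embedding comes from an embedding of the closed manifold $E$ in $V$ and the fibers have positive dimension.

\begin{remark}[group actions and arbitrary bases]
A closed $G$-manifold $F$ embeds equivariantly in an orthogonal representation $V$ \cite[Ch.~VI, \S\,4]{Br}. If $s$ is invariant, then \eqref{first} and \eqref{second} are equivariant, and the cutoffs can be averaged over $G$. Thus Theorem~\ref{main} is an equality of $G$-homotopy classes.

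Now let $\mathcal E$ be a principal $G$-bundle over any cell complex. The transfer of $\mathcal E\times_GF$ is obtained from the fiberwise map $\mathcal E\times_G\tau_F$ by desuspending by $\mathcal E\times_GS^V$ and collapsing the base section (see \cite[\S\,3]{BG1} and, for general bases, \cite[Ch.~15]{MS}). Apply this construction to the $G$-homotopy. Since finite wedges are stably products, we get the stable assertion of Theorem~\ref{bundle} over every such base.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{weak} carries over in the same way, with a fiberwise (or invariant) metric and connection. So all results of this section, and Corollary~\ref{PH}, also hold under its hypotheses.
\end{remark}

Let $h^*$ be a multiplicative cohomology theory with unit. A subscript $h$ will denote the image of a stable cohomotopy class in $h^0$.

\begin{theorem}\label{cohomology}
For every $a\in h^*(E^+)$,
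\[
\tau(p)^*a=\sum_{l=1}^m\tau(p_l)^*\bigl(\Ind_s(E_l)_h\cdot i_l^*a\bigr).
\]
\end{theorem}

\begin{proof}
The map $j_l$ is the composite $y\wedge z\mapsto y\wedge z\wedge z\mapsto J_zy\wedge z$ of the diagonal and the index. So $j_l^*$ is multiplication by $\Ind_s(E_l)_h$. Now apply Theorem~\ref{bundle}.
\end{proof}

\section{The Addition Theorem for Pontrjagin Classes}

We finish with the main application, using the vector field of \cite[\S\,5]{BF}. Suppose that $h^*$ has natural Euler classes $e(\eta)\in h^{2\dim\eta}$ for the complexifications of real bundles $\eta$, and that $e(\eta\oplus\eta')=e(\eta)e(\eta')$. Examples are complex cobordism and the theory $CO^*$ used in \cite{BF}.

For a real bundle $\xi$ over a finite complex $B$, let $RG_k(\xi)\to B$ be the bundle of $k$-planes. Let $\tau_k$ be its transfer and $\xi(k)$ the tautological bundle. The Pontrjagin classes are
\[
p_{k/2}(\xi)=\tau_k^*\,e(\xi(k)).
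\]
For a real bundle $\eta$, let $\gamma(\eta)\in h^0$ be the class of the automorphism of a trivial bundle that is $-1$ on a summand $\eta$ and $1$ on a complement.

Take two bundles $\xi$ and $\zeta$ over $B$, with metrics. On the fiber product $RG_{k_1}(\xi)\times_BRG_{k_2}(\zeta)$ there are tautological bundles $X\subset\xi$ and $Y\subset\zeta$, with complements $X^\perp\subset\xi$ and $Y^\perp\subset\zeta$. Let $\tau_{k_1k_2}$ be the transfer of this fiber product.

\begin{theorem}[{\cite[Theorem 6.1]{BF}}]
\[
p_{k/2}(\xi\oplus\zeta)=\sum_{k_1+k_2=k}\tau_{k_1k_2}^*\bigl(\gamma(X^\perp\otimes Y)\,e(X)\,e(Y)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\Pi$ be the projection of $\xi\oplus\zeta$ onto $\zeta$. The flow $\exp(t\Pi)$ on $RG_k(\xi\oplus\zeta)$ commutes with the structure group $O(\dim\xi)\times O(\dim\zeta)$. Its generator $s$ vanishes exactly at the $\Pi$-invariant planes $X\oplus Y$, that is, on the fiber products above.

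The planes near $X\oplus Y$ are the graphs of linear maps $T\colon X\oplus Y\to X^\perp\oplus Y^\perp$. In this chart the flow is $T\mapsto\exp(t\Pi)\,T\exp(-t\Pi)$, so $s(T)=\Pi T-T\Pi$. This linear map is zero on $\Hom(X,X^\perp)\oplus\Hom(Y,Y^\perp)$, the tangent space of the zero set. It is $1$ on $\Hom(X,Y^\perp)$ and $-1$ on $\Hom(Y,X^\perp)\cong X^\perp\otimes Y$.

Hence $s$ is a Morse--Bott field with index $\gamma(X^\perp\otimes Y)$. The tautological bundle restricts to $X\oplus Y$ on the zero set. Applying Theorem~\ref{cohomology} to its Euler class gives the formula.
\end{proof}

\end{document}
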